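# A short proof of the weak interaction limits for one-dimensional random polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, den Hollander and König showed that the speed of a weakly interacting one-dimensional polymer is governed by the Edwards model in two limits: (1) vanishing self-repellence, (2) self-avoiding walk with diverging step variance. We give one short proof for both limits, under the original hypotheses. The path is revealed block by block, and its past is treated as a fixed repulsive background. About the Edwards model we use only the law of large numbers and the asymptotics of the partition function. No large deviation theory for that model is needed, and no expansion. The proof gives an exponential bound valid at every polymer length. It also shows that the constant originally stated in (2) has to be multiplied by $2^{-1/3}$.

*Mathematics Subject Classification.* 60F05, 60F17, 60J55, 82D60.

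*Keywords and phrases.* Self-repellent random walk, Edwards model, invariance principle, weak interaction limit.

## 1. Polymer measures

A random path that pays for its self-intersections is a standard model for a polymer in a good solvent. In one dimension such a path is ballistic. Its speed depends on the details of the model, but the main theorem of [HHK] says that these details disappear when the interaction is weak. The aim of this paper is to simplify the proof of that theorem.

Sections 1.1 and 1.2 define the discrete and the continuous model. Section 2 states the results and the invariance principle behind them. Section 3 contains two Brownian estimates. The theorem is proved in Section 4 and the invariance principle in Section 5. Section 6 discusses the method.

### 1.1 The Domb-Joyce model

Let $(S_n)_{n\ge0}$ be a random walk on $\mathbb Z$ whose step distribution $p$ has mean zero and variance $\sigma^2\in(0,\infty)$. It starts at $0$ under $P$ and at $x$ under $P_x$. Put
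$$\ell_n(y)=\#\{0\le i\le n: S_i=y\},\qquad H_n=\#\{(i,j):0\le i,j\le n,\ i\ne j,\ S_i=S_j\}.$$
For $\beta\in(0,\infty]$ the polymer measure is
$$\mathrm dQ_n^\beta=\frac{e^{-\beta H_n}}{Z_n^\beta}\,\mathrm dP,\qquad Z_n^\beta=E(e^{-\beta H_n}),$$
where $e^{-\infty H_n}$ means $1_{\{H_n=0\}}$. By the *weak interaction limit* we mean either of the following two limits, which are those of [HHK].

**(I)** The walk is fixed and irreducible, $E(e^{c_0|S_1|})<\infty$ for some $c_0>0$, and $\beta\downarrow0$.

**(II)** $\beta=\infty$, and $\sigma\to\infty$ along a family of walks such that, for some $c_0,c_1,c_2>0$,
$$\sup_\sigma E(e^{c_0|S_1|/\sigma})<\infty,\qquad \sigma^{2/3}\max_y p(y)\to0,\qquad \sigma p(y)\ge c_2\ \text{ for }0<|y|\le c_1\sigma. \tag{1.1}$$

"For weak interaction" means for $\beta$ small enough in (I), and for $\sigma$ large enough in (II). The threshold may depend on constants fixed earlier, but never on the length or the past of the path.

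### 1.2 The Edwards model

Let $B$ be standard Brownian motion, started at $0$ under $\widehat P$ and at $x$ under $\widehat P_x$, with jointly continuous local times $L(t,y)$. Put
$$\widehat H_t=\int L(t,y)^2\,\mathrm dy,\qquad \widehat Z_t=\widehat E(e^{-\widehat H_t}),\qquad \mathrm d\widehat Q_t=\frac{e^{-\widehat H_t}}{\widehat Z_t}\,\mathrm d\widehat P .$$

**Theorem 1.1** ([HHK1, Theorem 2 and Proposition 1]). *There are $a^*,b^*\in(0,\infty)$ such that, as $t\to\infty$:*

*(i) $e^{a^*t}\widehat Z_t$ converges to a limit in $(0,\infty)$.*

*(ii) $|B_t|/t\to b^*$ in $\widehat Q_t$-probability.*

Part (ii) goes back to Westwater [W]. Theorem 1.1 defines the constant $b^*$, and it is the only result on polymers that we use. By (i), we can fix $C_0$ such that
$$C_0^{-1}\le e^{a^*t}\widehat Z_t\le C_0,\qquad t\ge0. \tag{1.2}$$

## 2. Main results

### 2.1 Two weak interaction limits

**Theorem 2.1 (LLN).** *Let $\varepsilon>0$.*

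*(i) In case (I),*
$$\lim_{\beta\downarrow0}\limsup_{n\to\infty}Q_n^\beta\Big(\Big|\frac{|S_n|}{\beta^{1/3}n}-b^*\sigma^{2/3}\Big|\ge\varepsilon\Big)=0 .$$

*(ii) In case (II),*
$$\lim_{\sigma\to\infty}\limsup_{n\to\infty}Q_n^\infty\Big(\Big|\frac{|S_n|}{\sigma^{2/3}n}-2^{-1/3}b^*\Big|\ge\varepsilon\Big)=0 .$$

The two parts become one statement in suitable units. Define the killing probability $\lambda$, the time unit $N$ and the space unit $h$ by
$$\lambda=1-e^{-2\beta},\qquad N=\lceil(2\sigma/\lambda)^{2/3}\rceil,\qquad h=\tfrac12\lambda N^2 .$$
In both cases
$$N\to\infty,\qquad h\sim\sigma\sqrt N,\qquad \frac hN\sim\Big(\frac\lambda2\Big)^{1/3}\sigma^{2/3},\qquad \lambda N\max_y p(y)\to0. \tag{2.1}$$
In case (I) we have $\lambda\sim2\beta$ and $\lambda N\to0$, while in case (II) we have $\lambda=1$.

**Theorem 2.2 (Exponential bound).** *For every $\varepsilon>0$ there is a $C<\infty$ such that, for weak interaction,*
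$$Q_n^\beta\Big(\Big|\frac{|S_n|/h}{n/N}-b^*\Big|\ge\varepsilon\Big)\le Ce^{-n/(CN)}\qquad\text{for all }n\in\mathbb N .$$

Theorem 2.2 is proved in Section 4. By (2.1) it implies Theorem 2.1. It also covers the coupled limits of [HHK, Theorem 2.4], since it only requires $n/N\to\infty$. This means $\beta_nn^{3/2}\to\infty$ in (I) and $\sigma_nn^{-3/2}\to0$ in (II).

### 2.2 Earlier work and the constant in part (ii)

For simple random walk, the scaling in (i) was found in [HH] by spectral analysis of a variational problem. The scaling exponent in (ii) was conjectured by Aldous [A]. The general result is [HHK, Theorem 2.1]. Its proof cuts the path into blocks and relies on the large deviation principle and the refined overshoot asymptotics of [HHK2]. For (ii) it needs, in addition, an expansion and a renewal equation. We keep the blocks and use none of these other ingredients.

In [HHK], part (ii) is stated with $b^*$ in place of $2^{-1/3}b^*$. Theorem 2.1 shows that this value is incorrect, and the cause is a normalization. In the units $\sigma^{2/3}$ for time and $\sigma^{4/3}$ for space, [HHK] takes the limiting weight of self-avoidance to be $e^{-\widehat H_t}$. However, $\widehat H_t$ counts ordered pairs of times, so the correct weight is $e^{-\widehat H_t/2}$.

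This can be checked directly. For $n=\lfloor\sigma^{2/3}t\rfloor$ we have $P(H_n>0)\le\frac12E(H_n)\to\frac12\widehat E(\widehat H_t)$, whereas $1-\widehat Z_t\sim\widehat E(\widehat H_t)$ as $t\downarrow0$.

### 2.3 An invariance principle with a background

Fix $T\in\mathbb N$. A *path* is a bounded Borel function $\omega$ on $[0,T]$, and distances between paths are measured in the supremum norm. Write $\Delta(\omega)=\omega(T)-\omega(0)$. The rescaled walk is the path
$$X(t)=S_{\lceil tN\rceil}/h .$$

A *background* is a function $g:\mathbb Z\to\mathbb N_0$. With $0^0=1$, define
$$W^g=\prod_{j=1}^{TN}(1-\lambda)^{g_j(S_j)},\qquad g_j(y)=g(y)+\#\{1\le i<j:S_i=y\}.$$
This weight is non-increasing in $g$. Call $g$ *$K$-admissible* if $\sum_yg(y)\le KN$ and if, in case (II), also $g\le1$. The Brownian counterpart of $W^g$ is
$$\widehat W^g=\exp\Big\{-\widehat H_T-2\int L(T,y)\,\nu_g(\mathrm dy)\Big\},\qquad \nu_g=\frac1N\sum_yg(y)\,\delta_{y/h}.$$

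**Proposition 2.3 (Invariance principle).** *Fix $T$ and $K$. In the weak interaction limit,*
$$E_x\big(W^gF(X)\big)-\widehat E_{x/h}\big(\widehat W^gF(B)\big)\to0,$$
*uniformly in $x\in\mathbb Z$, in $K$-admissible $g$, and in $4$-Lipschitz functions $F$ from paths to $[0,1]$.*

The proof is in Section 5. Without a background, results of this kind are due to Brydges and Slade [BS] in case (I) and to Aldous [A] in case (II).

Let $G$ be a measurable set of continuous paths, and let $G^+$ be its open $\frac14$-neighborhood among all paths. Taking $F=(1-4\operatorname{dist}(\cdot,G))_+$, and then $1-F$, we get, uniformly in $x$, $g$ and $G$,
$$E_x(W^g;X\in G^+)\ge\widehat E_{x/h}(\widehat W^g;B\in G)-o(1), \tag{2.2}$$
$$E_x(W^g;X\notin G^+)\le\widehat E_{x/h}(\widehat W^g;B\notin G)+o(1). \tag{2.3}$$

## 3. Two Brownian estimates

### 3.1 Overshoots

The *overshoot* of a path $\omega$ on an interval $[r,s]$ is
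$$O(\omega)=\big(\omega(r)-\inf\omega\big)+\big(\sup\omega-\omega(s)\big).$$
It is a $4$-Lipschitz function of $\omega$. It is subadditive under concatenation of paths that end at or above their starting points.

**Lemma 3.1.** *For every $\delta>0$, $\ \widehat Q_t\big(B_t\ge0,\ O(B|_{[0,t]})\le\delta t\big)\to\frac12$ as $t\to\infty$.*

**Proof.** Fix an integer $k$ with $k\delta^2>2a^*$, and cut $[0,t]$ into $k$ equal intervals. Note that $\widehat H_t$ is at least the sum of the intersection local times of disjoint time intervals. By (1.2), the $\widehat Q_t$-law of the increments of $B$ on any one of our intervals is therefore at most $C_0^4\,\widehat Q_{t/k}$. By Theorem 1.1(ii), with $\widehat Q_t$-probability tending to $1$, all $k$ displacements have modulus at most $(b^*+\delta)t/k$, and $|B_t|\ge(b^*-\delta)t$.

The Wiener probability that, on one of the intervals, $B$ moves more than $\delta t$ away from its initial value is at most $2ke^{-k\delta^2t/2}=o(\widehat Z_t)$. Hence $\sup B-\inf B\le(b^*+3\delta)t\le|B_t|+4\delta t$ with $\widehat Q_t$-probability tending to $1$. Use symmetry and replace $\delta$ by $\delta/4$. ∎

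### 3.2 Thin cells

A *cell* is an interval $[i,i+1)$ with $i\in\mathbb Z$. A path *crosses* a cell if the cell lies between the two endpoints of the path. Given $\eta>0$, a cell is *thin* if $L(T,\cdot)<\eta$ somewhere in it.

**Lemma 3.2.** *For every $\delta>0$ there is an $\eta>0$ such that, for all large $T$ and all $x\in\mathbb R$,*
$$\widehat P_x\big(|\Delta(B)|\le(b^*+\delta)T,\ B\text{ crosses more than }\delta T\text{ thin cells}\big)\le e^{-(a^*+1)T}.$$

**Proof.** Consider first $B_T\ge x$. For an integer $i\ge x$, let $E_i$ be the event that the local time accumulated between the hitting times of $i$ and $i+2$ is less than $\eta$ somewhere in $[i,i+1]$. By the first Ray-Knight theorem [RY, Section XI.2], this local time is a.s. continuous and positive on $[i,i+1]$. So the common probability $q(\eta)$ of the $E_i$ tends to $0$ as $\eta\downarrow0$. By the strong Markov property, the $E_i$ with $i$ of a given parity are independent.

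The event $E_i$ occurs for every thin crossed cell $[i,i+1)$, except possibly the highest one. Thus at least $(\delta T-1)/2$ events of one parity occur, among at most $(b^*+\delta)T$ candidates. The case $B_T<x$ is symmetric. The probability is therefore at most $2\cdot2^{(b^*+\delta)T}q(\eta)^{(\delta T-1)/2}$, which suffices for small $\eta$. ∎

## 4. Proof of Theorem 2.2

Given $T$, the *$k$-th block* is the path $t\mapsto S_{(k-1)TN+\lceil tN\rceil}/h$ on $[0,T]$. It runs from $x_{k-1}$ to $x_k=S_{kTN}/h$, and we put $\Delta_k=x_k-x_{k-1}$. Let $W_k$ be the weight $W^g$ of this block in the background $g=\ell_{(k-1)TN}$. Then
$$e^{-\beta H_{mTN}}=W_1\cdots W_m. \tag{4.1}$$

Write $E^{(k)}$ for expectation given the walk up to time $(k-1)TN$. Only pasts with $W_1\cdots W_{k-1}>0$ contribute, and we consider only those. In case (II) they satisfy $\ell_{(k-1)TN}\le1$.

Section 4.1 bounds the partition function from below. Section 4.2 shows that a block which fails to cover new ground at speed $b^*$ has a small weight. Section 4.3 combines the two estimates.

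### 4.1 A lower bound on the partition function

**Proposition 4.1.** *For every $\varepsilon>0$ there is a $c>0$ such that, for weak interaction, $Z_n^\beta\ge c\,e^{-(a^*+\varepsilon)n/N}$ for all $n$.*

**Proof.** The idea is to start each block with a short, fast run that takes it clear of the past. Fix $\delta\in(0,\frac18)$ with $34\sqrt\delta\le\varepsilon$. For $T$ large, put
$$\rho=\delta T\ge1,\qquad u=\delta^{-1/2},\qquad s=8\rho/u\le T/2 .$$

**1.** Call a block *forward* if $\Delta>6\rho$ and $O\le3\rho$. If blocks $1,\dots,k$ are forward, then block $k$ stays in $[x_{k-1}-3\rho,\infty)$, which blocks $1,\dots,k-2$ do not visit. So in $W_k$ we may replace $\ell_{(k-1)TN}$ by its restriction $g$ to the sites $y$ with $y/h\ge x_{k-1}-3\rho$. This $g$ is $2T$-admissible, and $\nu_g$ is supported in $(-\infty,x_{k-1}+3\rho]$. Translate $x_{k-1}$ to $0$.

**2.** Let $G$ be the set of continuous paths starting at $0$ such that:

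- on $[0,s]$, the displacement lies in $[7\rho,9\rho]$ and the overshoot is at most $\rho$;
- on $[s,T]$, the displacement is non-negative and the overshoot is at most $\rho$.

Every path in $G^+$ is forward. On $\{B\in G\}$, the second part of the path stays in $[6\rho,\infty)$ and so does not meet $\nu_g$. Let $L'$ be the total local time of $(B_{s+r}-B_s)_{r\le T-s}$, and let $\widehat H'=\int L'(y)^2\,\mathrm dy$. On $\{B\in G\}$ we have $\widehat W^g=e^{-\widehat H'-Y}$, where
$$Y=\widehat H_s+2\int L(s,y)\,\nu_g(\mathrm dy)+2\int L(s,B_s+y)\,L'(y)\,\mathrm dy .$$

**3.** Condition on the increments after time $s$, and give $B$ drift $u$ on $[0,s]$. Brownian motion with drift $u$ has expected total local time at most $1/u$ at every level. This applies also to the reversed path $(B_s-B_{s-r})_{r\le s}$. Since $\widehat H_s=2\int_0^s[L(s,B_r)-L(r,B_r)]\,\mathrm dr$, the mean of $Y$ is at most
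$$\frac2u\big[s+2T+(T-s)\big]=\frac{6T}u .$$
So $Y\le24T/u$ with probability at least $\frac34$. For large $T$, we also have $\sup_{r\le s}|B_r-ur|\le\rho/4$ with probability at least $\frac34$, and this implies the first condition in $G$. Under that condition, the density of Wiener measure with respect to the drifted law is $e^{-uB_s+u^2s/2}\ge e^{-9u\rho}$.

Now integrate over the second part, using Lemma 3.1 and (1.2). For large $T$, uniformly in $g$,
$$\widehat E(\widehat W^g;B\in G)\ \ge\ \tfrac12e^{-9u\rho-24T/u}\cdot\tfrac14\widehat Z_{T-s}\ \ge\ \tfrac18e^{-33\sqrt\delta\,T}\widehat Z_T\ \ge\ 2e^{-(a^*+\varepsilon)T}.$$

**4.** Fix such a $T$. By (2.2), for weak interaction,
$$E^{(k)}(W_k;\text{ block }k\text{ is forward})\ge e^{-(a^*+\varepsilon)T}$$
whenever the earlier blocks are forward. By (4.1), $Z^\beta_{mTN}\ge e^{-(a^*+\varepsilon)Tm}$. Since $Z_n^\beta$ is non-increasing in $n$, the claim follows. ∎

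### 4.2 The cost of a bad block

Fix $\delta\in(0,b^*/10)$ and take $\eta$ from Lemma 3.2. A cell is *filled* once the walk has made at least $\eta N/2$ visits to sites $y$ with $y/h$ in the cell. A cell is *new* for a block if the block crosses it, and it is filled at the end of the block but not at the start.

Call block $k$ *good* if $|\Delta_k|\le(b^*+2\delta)T$ and it has at least $(b^*-4\delta)T$ new cells. Otherwise call it *bad*. Put
$$D_k=(|\Delta_k|+b^*T)\,1_{\{\text{block }k\text{ is bad}\}} .$$

**Proposition 4.2.** *Fix $M>0$. For every sufficiently large $T$, for weak interaction, and for all $k$ and all pasts,*
$$E^{(k)}\big(W_ke^{MD_k/T}\big)\le(C_0+2)\,e^{-a^*T}.$$

**Proof.**

**1.** Let $x=x_{k-1}$. Let $\mathcal C$ be the set of cells that lie within distance $(b^*+\delta)T$ of $x$ and are filled at the start of the block. Form $g\le\ell_{(k-1)TN}$ by keeping $\lceil\eta N/2\rceil$ visits in each cell of $\mathcal C$ and discarding all other visits. Then $W_k\le W^g$, and $\nu_g$ gives mass at least $\eta/2$ to each cell of $\mathcal C$. Moreover, $g$ is $K$-admissible for a $K$ that depends only on $\delta,\eta,T$.

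Let $G$ be the set of continuous paths from $x$, with continuous local time, such that:

- (a) $\big||\Delta|-b^*T\big|\le\delta T$;
- (b) at most $\delta T$ crossed cells are thin;
- (c) $\int L(T,y)\,\nu_g(\mathrm dy)\le\frac12\eta^2\delta T$.

**2.** We claim that, if $\delta T\ge4$, then every block in $G^+$ is good. Let the block be within distance $\frac14$ of $\omega\in G$. Its displacement has modulus at most $(b^*+\delta)T+\frac12\le(b^*+2\delta)T$.

By (a), $\omega$ crosses at least $(b^*-\delta)T-2$ cells. By (b), at most $\delta T$ of them are thin. By (c), at most $\delta T$ of the others belong to $\mathcal C$. All but at most two of the rest are also crossed by the block.

This leaves at least $(b^*-4\delta)T$ cells, none of which is filled at the start. In the middle half of each of them, $\omega$ spends time at least $\eta/2$. During that time the block is in the cell, so it fills the cell. Hence these cells are new, which proves the claim.

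**3.** Use Theorem 1.1(ii) for (a), Lemma 3.2 for (b), and the definition of $\widehat W^g$ for (c), to get
$$\widehat E_x(\widehat W^g;B\notin G)\le\widehat Z_T\,\widehat Q_T\big(\big||B_T|-b^*T\big|>\delta T\big)+e^{-(a^*+1)T}+e^{-\eta^2\delta T}\widehat Z_T .$$
By (1.2) and (2.3), there are numbers $\varepsilon_T$, tending to $0$ as $T\to\infty$, such that for each large $T$ and for weak interaction,
$$E^{(k)}(W_k;\text{ block }k\text{ is bad})\le\varepsilon_Te^{-a^*T},\qquad E^{(k)}(W_k)\le(C_0+1)e^{-a^*T}. \tag{4.2}$$
The second bound is Proposition 2.3 with $g=0$ and $F=1$.

**4.** The exponential moment assumption and (2.1) give $E(e^{\pm S_1/h})=1+\frac{1+o(1)}{2N}$. Hence, for weak interaction,
$$E(e^{|S_j|/h})\le2e^T,\qquad 0\le j\le TN. \tag{4.3}$$
Take $T$ so large that $\mu=M/T\le\frac12$ and $\varepsilon_T\le1$. Since $W_k\le1$, Hölder's inequality gives
$$E^{(k)}\big(W_ke^{\mu D_k};\text{ bad}\big)\le\big(\varepsilon_Te^{-a^*T}\big)^{1-\mu}\big(2e^{(1+b^*)T}\big)^{\mu}\le2\varepsilon_T^{1/2}e^{M(a^*+b^*+1)}\,e^{-a^*T}.$$
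This is at most $e^{-a^*T}$ for large $T$. Good blocks have $D_k=0$ and are covered by the second bound in (4.2). ∎

### 4.3 Completion of the proof

**1.** Suppose that $m'$ of the first $m$ blocks are good, and let $R=\max_{0\le k\le m}x_k-\min_{0\le k\le m}x_k$. No cell is new twice, so $R\ge(b^*-4\delta)Tm'$. The closed tour $x_0,x_1,\dots,x_m,x_0$ covers its range twice, so
$$2R-\sum_{k=1}^m|\Delta_k|\ \le\ |x_m|\ \le\ \sum_{k=1}^m|\Delta_k| .$$
The good blocks contribute at most $(b^*+2\delta)Tm'$ to the sum. Therefore
$$\big||x_m|-b^*Tm\big|\le10\,\delta Tm+\sum_{k=1}^mD_k. \tag{4.4}$$

**2.** Take $\delta$ with $11\delta\le\varepsilon$, and define $M$ by $M\delta=\log(C_0+2)+2$. Fix $T\ge M$ for which Proposition 4.2 holds. Put $t=n/N$ and $m=\lfloor t/T\rfloor$. On the event $\mathcal E=\{||S_n|/h-b^*t|\ge\varepsilon t\}$, (4.4) implies
$$\delta t\le\sum_{k=1}^mD_k+\frac{|S_n-S_{mTN}|}h+b^*T .$$
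Bound $e^{-\beta H_n}$ by $W_1\cdots W_m$ and apply the exponential Chebyshev inequality with parameter $M/T$. Using (4.3) for the last piece and Proposition 4.2 for each block, we obtain
$$E(e^{-\beta H_n};\mathcal E)\le e^{-M\delta t/T}\big[(C_0+2)e^{-a^*T}\big]^m\cdot2e^{(1+b^*)T}\le C'e^{-(a^*+2/T)t},$$
with $C'=2e^{(1+a^*+b^*)T}$. Proposition 4.1 gives $Z_n^\beta\ge c\,e^{-(a^*+1/T)t}$. Hence $Q_n^\beta(\mathcal E)\le(C'/c)\,e^{-t/T}$, which is Theorem 2.2. ∎

## 5. Proof of Proposition 2.3

By translation we may take $x=0$. Throughout this section $T$ and $K$ are fixed, and $o(1)$ refers to the weak interaction limit and is uniform in $g$ and $F$. Let $\gamma_s$ be the centered Gaussian density with variance $s$.

The third moments of $S_1/\sigma$ are bounded. So the Donsker-Prokhorov invariance principle applies, and $X$ and $B$ can be coupled such that $\|X-B\|_\infty\to0$ in probability. In particular, expectations converge uniformly over any uniformly bounded and uniformly Lipschitz family of functionals.

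### 5.1 The Green function

**Lemma 5.1.** *Uniformly in $y\in\mathbb Z$ and $0\le k\le TN$,*
$$\frac hN\sum_{j=1}^kP(S_j=y)=\int_0^{k/N}\gamma_s(y/h)\,\mathrm ds+o(1).$$

**Proof.** Let $\phi$ be the characteristic function of $S_1$. There is a $c>0$ such that
$$1-\operatorname{Re}\phi(\theta)\ge c\min(\sigma^2\theta^2,1),\qquad|\theta|\le\pi. \tag{5.1}$$
In case (I) this follows from irreducibility. In case (II) it follows from the last condition in (1.1), together with the elementary bound $\sum_{|y|\le r}(1-\cos\theta y)\ge c'r\min(r^2\theta^2,1)$ for $r\in\mathbb N$ and $|\theta|\le\pi$.

The term $j=1$ is at most $\frac12\lambda N\max p=o(1)$. The other terms sum to
$$\frac1{2\pi}\int_{-\pi h}^{\pi h}e^{-\mathrm iuy/h}\psi_k(u)\,\mathrm du,\qquad \psi_k(u)=\frac1N\sum_{j=2}^k\phi(u/h)^j .$$
For bounded $u$ we have $\phi(u/h)=1-(u^2+o(1))/(2N)$. Hence $\psi_k(u)=\int_0^{k/N}e^{-su^2/2}\,\mathrm ds+o(1)$, uniformly in $k$. This integral is the Fourier transform of the claimed limit, and it is at most $2/u^2$.

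To control large $u$, use (5.1):
$$|\psi_k(u)|\le\frac{2|\phi(u/h)|^2}{N|1-\phi(u/h)|}\le\frac C{u^2}+\frac CN|\phi(u/h)|^2 .$$
By Parseval's identity, the last term has integral $2\pi C(h/N)\sum_yp(y)^2\le\pi C\lambda N\max p=o(1)$. So the tails are uniformly small. ∎

### 5.2 Smoothing and removing the interaction

Define
$$\alpha_j=\lambda\sum_yp(y-S_{j-1})\,g_j(y),\qquad A=\sum_{j=1}^{TN}\alpha_j .$$
Each $\alpha_j$ is determined by $S_0,\dots,S_{j-1}$, and $\alpha_j\le\lambda(K+T)N\max p=o(1)$. We first approximate $A$ by a Lipschitz functional of $X$, and then replace $W^g$ by $e^{-A}$. Below, $C$ depends only on $T$ and $K$.

**1.** For $\kappa>0$ and $y\in\mathbb Z$, put
$$f_y(z)=\frac1N\big[h\,p(y-z)-\gamma_\kappa((y-z)/h)\big].$$
Apply Lemma 5.1 to the first term and the invariance principle to the second. Uniformly in $y$ and $k\le TN$, this gives
$$\Big|\sum_{j=0}^{k-1}Ef_y(S_j)\Big|=\Big|\int_0^{k/N}(\gamma_s-\gamma_{s+\kappa})(y/h)\,\mathrm ds\Big|+o(1)\le\sqrt\kappa+o(1),$$
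and likewise $\sum_{j<k}E|f_y(S_j)|\le2\sqrt T+o(1)$. Changing the starting point of the walk amounts to changing $y$. So the Markov property at time $i$ yields
$$E\Big[\Big(\sum_{j<k}f_y(S_j)\Big)^2\Big]\le2\sum_{i<k}E\Big[f_y(S_i)\sum_{i\le j<k}f_y(S_j)\Big]\le4\sqrt{T\kappa}+o(1). \tag{5.2}$$

**2.** Since $\lambda=2h/N^2$,
$$A=\frac2N\sum_yg(y)\sum_{j=0}^{TN-1}\frac hN\,p(y-S_j)+\frac2N\sum_{i=1}^{TN-1}\sum_{j=i}^{TN-1}\frac hN\,p(S_i-S_j).$$
The outer sums have total weight at most $2(K+T)$. By Lemma 5.1, $E(A)\le C+o(1)$.

In each inner sum replace $h\,p(\cdot)$ by $\gamma_\kappa(\cdot/h)$. The error is controlled by (5.2), applied after time $i$ in the second sum. Up to boundary terms of order $1/N$, the result is $A_\kappa(X)$, where
$$A_\kappa(\omega)=2\int_0^T\!\!\int\gamma_\kappa(y-\omega(t))\,\nu_g(\mathrm dy)\,\mathrm dt+\int_0^T\!\!\int_0^T\gamma_\kappa(\omega(s)-\omega(t))\,\mathrm ds\,\mathrm dt .$$
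Thus
$$E|A-A_\kappa(X)|\le C\kappa^{1/4}+o(1). \tag{5.3}$$
For fixed $\kappa$, the functional $A_\kappa$ is non-negative and Lipschitz, uniformly in $g$. Writing $L=L(T,\cdot)$, the occupation formula gives
$$\big|A_\kappa(B)+\log\widehat W^g\big|\le(2K+T)\,\|\gamma_\kappa*L-L\|_\infty. \tag{5.4}$$
The right-hand side tends to $0$ a.s. as $\kappa\downarrow0$, because $L$ is continuous with compact support.

**3.** Put
$$I_j(y)=1-(1-\lambda)^{g_j(y)},\qquad q_j=\sum_yp(y-S_{j-1})\,I_j(y)\le\alpha_j .$$
On $\{W^g>0\}$ we have $q_j=(1+o(1))\alpha_j$ for all $j$. In case (I) this holds because $\lambda g_j\le\lambda(K+T)N\to0$. In case (II) it holds because $g_j\le1$ on that event.

Fix $R\ge1$, and call step $j\le TN$ *screened* if $\alpha_1+\dots+\alpha_j\le R$. Build a new walk from an i.i.d. sequence of proposed steps with law $p$, as follows. At a screened step $j$, a proposal leading to $y$ is rejected with probability $I_j(y)$, and proposals are tried until one is accepted. At any other step the first proposal is accepted. The law $\widetilde P$ of this walk has density
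$$\Theta=\prod_{j\text{ screened}}\frac{1-I_j(S_j)}{1-q_j}\le e^{2R}$$
with respect to $P$, for weak interaction.

The expected number of rejections is $\widetilde E\sum_{j\text{ screened}}q_j/(1-q_j)\le2R$. If there are $r$ rejections, then up to time $TN$ the new walk differs from the walk made of all the proposals by at most $2r$ times the largest modulus of the first $TN+r$ proposals. By the third moment bound, the largest modulus of the first $(T+1)N$ proposals is $o(h)$ in probability. Hence the invariance principle for $X$ also holds under $\widetilde P$, uniformly in $g$.

**4.** On $\{A\le R\}$ every step is screened, so
$$W^g=\Theta\prod_{j=1}^{TN}(1-q_j)=(1+o(1))\,\Theta\,e^{-A}.$$
On $\{A>R\}$ use $P(A>R)\le C/R+o(1)$ and $e^{-A}\le1/R$. Together with (5.3) and $\Theta\le e^{2R}$, this gives
$$\big|E\big(W^gF(X)\big)-\widetilde E\big(e^{-A_\kappa(X)}F(X)\big)\big|\le C/R+Ce^{2R}\kappa^{1/4}+o(1).$$
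By part 3, $\widetilde E(e^{-A_\kappa(X)}F(X))=\widehat E(e^{-A_\kappa(B)}F(B))+o(1)$. Take the weak interaction limit, then let $\kappa\downarrow0$ using (5.4) and bounded convergence, and finally let $R\to\infty$. ∎

## 6. Discussion

Cutting the path into blocks, and confining the blocks so that only neighbors meet, are ideas from [HHK]. The rejection scheme in Section 5.2 is the sampling method of Rosenbluth and Rosenbluth [RR]. Replacing a count of rare events by its compensator is a classical device of Poisson approximation.

The simplification comes from keeping the past as a background. In the lower bound, a short fast run costs little on the exponential scale and works against every admissible background behind the block. This replaces both the overshoot asymptotics and the expansion in [HHK].

In the upper bound, the background makes it costly to retrace filled cells. Some such cost is indispensable, because independent blocks would choose their directions independently. The arXiv version of [HHK] treats speeds below $b^*$ by decoupling the blocks and tilting with $\mu<0$ (Section 4.3.1, part 3). In the notation of that paper, the decoupled generating function grows at rate $\Lambda^+(|\mu|)$ rather than $\Lambda^+(\mu)$, so that step needs an additional argument. Proposition 4.2 and (4.4) handle slow and fast paths together.

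Proposition 4.1 and the second bound in (4.2) also identify the free energy, which exists by submultiplicativity: $-\lim_n\frac1n\log Z_n^\beta\sim a^*/N$. This is asymptotic to $a^*\sigma^{-2/3}\beta^{2/3}$ in case (I) and to $a^*(2\sigma)^{-2/3}$ in case (II). We have not treated the further results of [HHK] on the scaling of the rate function, on self-attraction and on strips.
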